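\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\tO}{\widetilde O}
\newcommand{\Ts}{T_{\mathrm{sym}}}
\newcommand{\Tn}{T_{\mathrm{ns}}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Sextics and quartics with ordered nodes]{Kodaira dimension of moduli spaces of sextic curves and quartic surfaces with ordered nodes}
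\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Kodaira dimension of every component of the moduli spaces of nodal plane sextics and of nodal quartic surfaces with an ordering of the nodes. In particular, the varieties of the ten nodes of a rational sextic and of a quartic symmetroid, studied by Cayley and Coble, are of general type modulo projectivities. Hence they have no rational parametrization. We also show that no such parametrization exists for the nodes of rational plane curves of degree at least $25$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex projective hypersurface is \emph{nodal} if all its singular points are ordinary double points. The oldest way to construct one is to choose the nodes first and then solve the linear conditions that they impose on the equation. When the nodes can be chosen freely, this parametrizes the hypersurface and each of its nodes by rational functions. Two classical instances are the following.
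\begin{itemize}
\item[(i)] If $\delta\le\binom{d-1}{2}$, $3\delta\le d(d+3)/2$ and $(d,\delta)\ne(6,9)$, then $\delta$ general points are the nodes of an irreducible plane curve of degree $d$, see \cite{AC81}. This covers rational curves of degree $d\le5$.
\item[(ii)] Up to seven general points of $\PP^3$ are the nodes of a quartic surface, see \cite{Cay69}.
\end{itemize}
Beyond these ranges the nodes are in special position. The ten nodes of a rational sextic satisfy three conditions. The ten nodes of a \emph{symmetroid}, the determinant of a symmetric $4\times4$ matrix of linear forms on $\PP^3$, satisfy six. These configurations were studied by Cayley, Rohn and Coble \cite{Cay69,Roh87,Cob19}. Rational sextics and symmetroids are easy to write down, but the evident parametrizations give their nodes only as the roots of an equation of degree ten. We ask whether a rational parametrization of the nodes themselves exists.

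Let $\mathcal S_\delta$ be the moduli space of plane sextics with exactly $\delta$ singular points, all of them nodes, together with an ordering of these points, up to the action of $\PGL_3$. The curves may be reducible. Let $\mathcal Q_\delta$ be the corresponding moduli space of quartic surfaces. When non-empty, both have pure dimension $19-\delta$.

\subsection{Main results}

We compute the Kodaira dimension of all components of these spaces. We call an irreducible curve rational if its geometric genus is zero.

\begin{theorem}\label{thm:sextics}
Let $V$ be an irreducible component of $\mathcal S_\delta$, and let $C$ be a general curve in $V$.
\begin{enumerate}
\item If $C$ has one or two irreducible components, all rational, then $V$ is of general type.
\item If $C$ has three irreducible components, all rational, then $V$ has Kodaira dimension zero.
\item In all other cases $V$ is uniruled.
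\end{enumerate}
\end{theorem}

\begin{example}
Rational sextics with ten ordered nodes form a ninefold of general type. Pairs of nodal cubics with their nine intersection points ordered form an eightfold of general type. Triples of conics with their twelve intersection points ordered form a sevenfold of Kodaira dimension zero.
\end{example}

\begin{theorem}\label{thm:quartics}
Let $V$ be an irreducible component of $\mathcal Q_\delta$. If $\delta\le12$ and the nodes of a general surface in $V$ lie on no quadric, then $V$ is of general type. In all other cases $V$ is uniruled.
\end{theorem}

Components of general type occur exactly for $\delta=10,11,12$, see Remark \ref{rem:exist}. The nodes of a general symmetroid lie on no quadric, since their ideal is generated by the $3\times3$ minors of the matrix. We obtain a negative answer to the question above.

\begin{corollary}\label{cor:nodes}
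Let $W\subset(\PP^2)^{10}$ (resp.\ $W\subset(\PP^3)^{10}$) be an irreducible component of the variety of ordered sets of nodes of ten-nodal rational sextics (resp.\ of general symmetroids). The birational quotient of $W$ by the projective group is a ninefold of general type. In particular $W$ is not unirational.
\end{corollary}

For rational curves of higher degree we have only a weaker statement. Let $\mathcal R_d$ be the moduli space of irreducible plane curves of degree $d$ with $\binom{d-1}2$ ordered nodes.

\begin{theorem}\label{thm:large}
For $d\ge25$ the space $\mathcal R_d$ is not rationally connected, hence not unirational.
\end{theorem}

We do not determine the Kodaira dimension of $\mathcal R_d$ for any $d\ge7$, and we leave its unirationality open for $7\le d\le24$.

\subsection{Relation to earlier work}

The spaces obtained by forgetting the ordering and the plane model are well understood. Dolgachev--Kond\=o \cite{DK13} proved that the moduli spaces of Coble surfaces and of nodal Enriques surfaces are rational. Ma \cite{Ma15} proved rationality for most moduli spaces of K3 surfaces with a non-symplectic involution. To our knowledge, the Kodaira dimensions of the varieties in Corollary \ref{cor:nodes} were not known.

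The closest results are due to Gritsenko. The moduli space of marked Enriques surfaces is of general type by his work, see \cite{GH16}, and the argument uses the weight four form $\Phi$ of Borcherds \cite{Bor96}. The quasi-pullbacks $F_k$ of $\Phi$ used below appear in work of Yoshikawa \cite{Yos09} and Gritsenko \cite{Gri10}. The latter paper derives from such forms modular varieties of Kodaira dimension zero, including one of dimension seven. Theorem \ref{thm:sextics}(2) is an instance of the same mechanism for the group of level two.

\subsection{Outline of the proofs}

By the Torelli theorem, each component $V$ is birational to an orthogonal modular variety. Either the nodes are shared by a pencil of hypersurfaces, and $V$ is uniruled, or the period domain embeds in that of Enriques surfaces. In the second case the quasi-pullback of $\Phi$ has weight $\delta-5$ for sextics and $\delta-6$ for quartics. The answer is governed by the comparison of this weight with the dimension $19-\delta$.

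When the weight is smaller we follow the low-weight cusp form method of Gritsenko--Hulek--Sankaran \cite{GHS07}. Their theorem requires dimension at least nine and a cusp form, and both conditions fail for some of our spaces. In dimensions seven and eight we control the singularities by a cover whose Galois group has exponent two (Proposition \ref{prop:low}). For ten-nodal quartics we multiply $\Phi$ by a product of weight four forms of the kind introduced by Kond\=o \cite{Kon02}. A count in a quadratic space over $\mathbb F_2$ shows that the product vanishes enough at the boundary (Proposition \ref{prop:sym}).

When the weight is larger we use the uniruledness argument of \cite{Gri10,GH14}. For quartics the quasi-pullback has additional zeros. They lie on pairwise disjoint hyperplanes, and we handle them in the manner of Looijenga \cite{Loo03}. Theorem \ref{thm:large} is independent of the rest. It is a short application of a theorem of Koll\'ar--Zhuang \cite{KZ24}.

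\section{Preliminaries}

\subsection{Lattices}

We write $U$ for the hyperbolic plane, $I_{p,q}$ for the odd unimodular lattice $\langle1\rangle^p\oplus\langle-1\rangle^q$, and $L(m)$ for $L$ with its form multiplied by $m$. An indefinite unimodular lattice of signature $(p,q)$ with $p\not\equiv q \pmod 8$ is isometric to $I_{p,q}$. A \emph{root} is a vector of square $-2$.

For an even lattice $L$ let $D(L)=L^\vee/L$, and let $\tO(L)$ be the kernel of $O(L)\to O(D(L))$. This group contains the reflections in roots. If $T\subset L$ is a non-degenerate sublattice, every element of $\tO(T)$ extends to an element of $\tO(L)$ acting trivially on $T^\perp$, see \cite[Lemma 7.1]{GHS13}. We regard $\tO(T)$ as a subgroup of $\tO(L)$ in this way. If $I$ is unimodular, then
\begin{equation}\label{eq:level2}
\tO(I(2))=\{g\in O(I)\mid g\equiv\Id \bmod 2\}.
\end{equation}

\subsection{Modular forms}

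Let $T$ be even of signature $(2,n)$ with $n\ge3$. Let $\Omega(T)$ be one of the two components of $\{[Z]\in\PP(T\otimes\C)\mid (Z,Z)=0,\ (Z,\overline Z)>0\}$. Our arguments apply to either choice. A superscript $+$ denotes the subgroup preserving $\Omega(T)$, and we put
\[\cF(T)=\Omega(T)/\tO^+(T).\]
For $y\in T\otimes\Q$ of negative square, $H_y\subset\Omega(T)$ is the hyperplane $(Z,y)=0$.

Let $\Gamma\subset O^+(T)$ have finite index. We view modular forms of weight $a$ for $\Gamma$ as holomorphic functions on the cone over $\Omega(T)$, homogeneous of degree $-a$, on which $\Gamma$ acts by a character of finite order. By Koecher's principle they are holomorphic at the cusps. Forms of negative weight vanish and forms of weight zero are constant. The space $M_a(\Gamma)$ of forms with trivial character has dimension at least $ca^n$ for all sufficiently divisible $a$, with $c>0$.

Let $e\in T$ be primitive and isotropic, and put $K_e=e^\perp/\Z e$. The normalization $(Z,e)=1$ realizes $\Omega(T)$ as a tube domain in $K_e\otimes\C$. Translation by $\lambda\in K_e\otimes\Q$ is induced by the Eichler transvection
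\[t(e,\lambda)\colon x\longmapsto x+(x,e)\lambda-(x,\lambda)e-\tfrac12(\lambda,\lambda)(x,e)e .\]
Evaluating at some $x\in T^\vee$ with $(x,e)=1$ shows that
\begin{equation}\label{eq:transv}
t(e,\lambda)\in\tO(T)\quad\Longrightarrow\quad\lambda\in K_e .
\end{equation}
A modular form has an expansion $\sum c(l)\exp(2\pi i(l,z))$ at $e$, with $l$ in the closed positive cone of $K_e\otimes\Q$. It is a \emph{cusp form} if, for every $e$, only vectors $l$ in the open cone occur.

\subsection{Pluricanonical forms}\label{ss:pluri}

Let $dZ$ be the standard volume element, so that a form $F\in M_{nm}(\Gamma)$ with $m$ even defines a $\Gamma$-invariant $m$-canonical form $F\,dZ^m$ on $\Omega(T)$. The ramification divisor of $\Omega(T)\to\Omega(T)/\Gamma$ is the union of the $H_y$ such that the reflection $\sigma_y$ or its negative lies in $\Gamma$, see \cite[Corollary 2.13]{GHS07}.

Suppose that $\Gamma$ is neat or contains $-\Id$. A boundary divisor of a toroidal compactification of $\Omega(T)/\Gamma$ is given by a vector $e$ as above and a vector $\lambda$ in the closed positive cone, primitive among those with $t(e,\lambda)\in\Gamma$. Along this divisor $dZ$ has a simple pole, and a modular form has order
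\begin{equation}\label{eq:order}
\min\{(l,\lambda)\mid c(l)\ne0\},
\end{equation}
see \cite{AMRT,Ma24}. For neat $\Gamma$ there is a smooth projective toroidal compactification. In dimension at least nine we also have the following result.

\begin{theorem}[{\cite[Theorem 2 and proof of Theorem 1.1]{GHS07}, completed in \cite{Ma18,Ma24}}]\label{thm:GHS}
Assume $n\ge9$ and $-\Id\in\Gamma$. Then $\Omega(T)/\Gamma$ has a projective toroidal compactification with canonical singularities. If $m$ is even and $F\in M_{nm}(\Gamma)$ vanishes to order at least $m$ along the ramification divisor and along every boundary divisor, then $F\,dZ^m$ is regular on every smooth projective model of $\Omega(T)/\Gamma$.
\end{theorem}

In the other direction we use a standard observation, cf.\ \cite{GH14}.

\begin{lemma}\label{lem:converse}
A regular $m$-canonical form on a smooth projective model of $\cF(T)$ is of the form $F\,dZ^m$, where $F$ has weight $nm$ and vanishes to order at least $m$ along $H_r$ for every root $r\in T$. If $\cF(T)$ is not uniruled, then for some $m>0$ there is a non-zero modular form of weight $(n+\frac12)m$ with the same vanishing.
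\end{lemma}

\begin{proof}
The projection to $\cF(T)$ is ramified along $H_r$, which gives the first claim. For the second, choose a smooth projective model dominating the Baily--Borel compactification. The $\Q$-line bundle $\mathcal L$ of weight one forms pulls back to a big one. If $\cF(T)$ is not uniruled, the canonical class $K$ is pseudo-effective by \cite{BDPP}. Thus $K+\frac12\mathcal L$ is big, and we pull back a non-zero section of a multiple of it to $\Omega(T)$.
\end{proof}

\subsection{The Borcherds form and its quasi-pullbacks}

Consider the Enriques lattice
\[N=U\oplus U(2)\oplus E_8(-2),\qquad D(N)\cong(\Z/2)^{10}.\]

\begin{theorem}[{\cite{Bor96}, \cite[Example 13.7]{Bor98}, see also \cite[Section 2]{KMY18}}]\label{thm:Phi}
There is a modular form $\Phi$ of weight $4$ for $O^+(N)$, with a character of order two, whose divisor is the sum of the hyperplanes $H_r$ of the roots $r\in N$, each with multiplicity one. For every primitive isotropic $e\in N$, its expansion at $e$ is supported in $K_e^\vee$.
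\end{theorem}

The last assertion is read off from the product expansions at the two orbits of such vectors. Given pairwise orthogonal roots $r_1,\dots,r_k\in N$, we define
\[N_k=\langle r_1,\dots,r_k\rangle^\perp,\qquad F_k=\left.\frac{\Phi(Z)}{(Z,r_1)\cdots(Z,r_k)}\right|_{\Omega(N_k)} .\]
In particular $N_0=N$ and $F_0=\Phi$. The properties of this quasi-pullback are known, cf.\ \cite{Yos09,Gri10,GHS13}. We include a proof in the form we need.

\begin{lemma}\label{lem:Fk}
Let $1\le k\le6$.
\begin{enumerate}
\item $N_k\cong I_{2,10-k}(2)$.
\item $F_k$ is a cusp form of weight $4+k$ for $\tO^+(N_k)$, with a character of order at most two. It is invariant under every transvection in $\tO^+(N_k)$.
\item The divisor of $F_k$ is the sum of the hyperplanes of the roots of $N_k$, each with multiplicity one.
\end{enumerate}
\end{lemma}

\begin{proof}
Both coordinates of the $U$-component of a root of $N$ are odd. Hence roots have divisibility one, and any two roots have even product. A vector orthogonal to $r_1$ has $U$-coordinates of equal parity, so all products in $N_1$ are even. Since $N_1$ has rank $11$ and discriminant $2^{11}$, the lattice $N_1(\frac12)$ is unimodular. In it $r_2,\dots,r_k$ have square $-1$ and split off. This proves (1).

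The roots orthogonal to a point of $\Omega(N)$ span a negative definite lattice. As their products are even, they are pairwise orthogonal or opposite. At a point of $\Omega(N_k)$, those different from the $\pm r_i$ therefore lie in $N_k$. This proves (3).

The group $\tO^+(N_k)\subset\tO^+(N)$ fixes each $r_i$, which gives the weight and the character. Invariance under transvections follows from \eqref{eq:transv} and Theorem \ref{thm:Phi}. Finally, in the tube domain of an isotropic $e\in N_k$, the function $F_k$ is a constant multiple of the restriction of $\partial_{r_1}\cdots\partial_{r_k}\Phi$. Its expansion is thus proportional to
\[\sum_l c(l)\,(l,r_1)\cdots(l,r_k)\exp(2\pi i(l',z)),\]
where $l'$ is the projection of $l$ orthogonal to the $r_i$. If $(l,r_1)\ne0$, then $(l',l')>(l,l)\ge0$. So $F_k$ is a cusp form.
\end{proof}

\section{Period lattices and ramification}

Nodal sextics and nodal quartics are stable in the sense of geometric invariant theory \cite{Sha80,Sha81}, so $\mathcal S_\delta$ and $\mathcal Q_\delta$ exist as geometric quotients. Let $V$ be an irreducible component of either space. To a point of $V$ we attach the K3 surface $X$ resolving the double plane branched along the sextic, or resolving the quartic. It carries the hyperplane class $h$, of square $2$ or $4$, and the exceptional curves $e_1,\dots,e_\delta$. The \emph{period lattice} of $V$ is
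\[T=\langle h,e_1,\dots,e_\delta\rangle^\perp\subset H^2(X,\Z).\]
Its signature is $(2,19-\delta)$.

\begin{proposition}\label{prop:period}
The variety $V$ is birational to $\cF(T)$.
\end{proposition}

\begin{proof}
Since the nodes are ordered, monodromy fixes $h$ and every $e_i$. It therefore acts on $T$ through $\tO^+(T)$, and we have an algebraic period map $V\to\cF(T)$.

Suppose that two points have the same image. Elements of $\tO^+(T)$ extend by the identity on $T^\perp$, so there is a Hodge isometry between the two K3 surfaces matching $h$ and the $e_i$. It preserves the ample class $bh-\sum e_i$ for $b\gg0$. By the Torelli theorem \cite[Chapter 7]{Huy16} it comes from an isomorphism. This induces a projective equivalence respecting the order of the nodes. Hence the period map is injective.

Each node imposes at most one condition on the equation, so $\dim V\ge19-\delta=\dim\cF(T)$. The period map is thus dominant and injective, hence birational.
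\end{proof}

\begin{proposition}\label{prop:latS}
If $V\subset\mathcal S_\delta$ parametrizes curves with $k$ irreducible components, all rational, then $\delta=9+k$ and $T\cong N_k$.
\end{proposition}

\begin{proof}
The genus formula gives $\delta=9+k$, and clearly $k\le6$. The surface $X$ is a double cover of the blow-up of $\PP^2$ at the nodes. The invariant lattice of the covering involution has rank $\rho=10+k$, and its orthogonal complement is $T$. Both have discriminant group $(\Z/2)^a$ for some $a$.

As $\rho>10$, the fixed locus contains a curve of genus $(22-\rho-a)/2$ by \cite[Theorem 4.2.2]{Nik83}. All fixed curves are rational, so $a=22-\rho$ is the rank of $T$. Thus $T(\frac12)$ is unimodular of signature $(2,10-k)$, and we conclude by Lemma \ref{lem:Fk}(1).
\end{proof}

For quartics we need two more lattices,
\[\Ts=U\oplus\langle4\rangle\oplus E_8(-2),\qquad \Tn=\langle2\rangle\oplus\langle-2\rangle\oplus\langle4\rangle\oplus E_8(-2).\]
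The second embeds in the first with index two. If $w_1,w_2$ is the standard basis of $U(2)\subset N$, then $\Ts$ is the orthogonal complement in $N$ of the vector $w_1-w_2$, which has square $-4$.

\begin{proposition}\label{prop:latQ}
Let $V\subset\mathcal Q_\delta$ contain a surface whose nodes lie on no quadric. Write $\delta=10+k$.
\begin{enumerate}
\item If $k=0$, then $T\cong\Ts$ or $T\cong\Tn$.
\item If $k\ge1$, then $T\cong v^\perp\subset N_k$ for some $v\in N_k$ of square $-4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Nine points always lie on a quadric, and a quartic has at most $16$ nodes, so $0\le k\le6$. After renumbering, the first ten nodes impose independent conditions on quadrics. For $A\subset\{1,\dots,10\}$ put $e_A=\sum_{i\in A}e_i$. Then
\begin{equation}\label{eq:indep}
h^0(X,2h-e_A)=10-|A|.
\end{equation}

Let $S_0$ be the primitive closure of $M=\langle h,e_1,\dots,e_{10}\rangle$. Since $S_0$ is even, a non-zero class of $S_0/M$ is represented by $\frac12(\epsilon h+e_A)$ with
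\[(\epsilon,|A|)\in\{(0,4),(0,8),(1,2),(1,6),(1,10)\}.\]
We exclude the first four cases by Riemann--Roch.
\begin{itemize}
\item In case $(0,4)$, the root $\frac12e_A$ is orthogonal to $h$. Up to sign it is effective, hence an integral combination of the $e_i$. This is absurd.
\item In case $(0,8)$, the class $D=h-\frac12e_A$ has square $0$ and positive degree. So $h^0(D)\ge2$ and $h^0(2D)\ge3$, contradicting \eqref{eq:indep}.
\item In case $(1,2)$, the same holds for $D=\frac12(h-e_A)$. But the planes through two points form only a pencil.
\item In case $(1,6)$, the root $D=\frac12(h-e_A)$ has degree $2$ and is effective. So $h^0(2h-e_A)\ge h^0(h+D)\ge5$, contradicting \eqref{eq:indep}.
\end{itemize}
Hence $S_0$ is either $M$ or is obtained from $M$ by adjoining $\frac12(h+e_1+\dots+e_{10})$.

The orthogonal basis $h-2e_{10},\,h-e_{10},\,e_1,\dots,e_9$ gives $M\cong\langle-4\rangle\oplus I_{1,9}(2)$. Modulo $2M$, the vector $h+e_1+\dots+e_{10}$ is a characteristic vector of $I_{1,9}$. Since $I_{1,9}\cong I_{1,1}\oplus E_8(-1)$, the lattice $S_0$ is isometric to
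\[\langle-4\rangle\oplus\langle2\rangle\oplus\langle-2\rangle\oplus E_8(-2)\qquad\text{or}\qquad\langle-4\rangle\oplus U\oplus E_8(-2).\]
Its complement $T_0$ has signature $(2,9)$ and the opposite discriminant form. So $T_0$ lies in the genus of $\Tn$ or of $\Ts$. Each of these genera has one class. For $\Ts$ this is \cite[Corollary 1.13.3]{Nik80}. For $\Tn$ it holds because $\Tn(\frac12)$ is indefinite of rank $11$ and discriminant $2$, see \cite[Chapter 15]{CS99}. This proves (1).

For $k\ge1$, the lattice $T$ is the complement of $k$ orthogonal roots in $T_0$. If $T_0\cong\Ts\subset N$, then (2) follows at once. If $T_0\cong\Tn$, these roots split off from $T_0(\frac12)$, so $T(\frac12)$ is integral of discriminant $2$. Gluing it to $\langle-2\rangle$ gives a unimodular lattice of signature $(2,10-k)$, that is, $N_k(\frac12)$.
\end{proof}

\begin{lemma}\label{lem:ram}
Let $0\le k\le6$, and let $T$ be $N_k$ or $v^\perp\subset N_k$ with $(v,v)=-4$. Then $F_k|_{\Omega(T)}$ is non-zero and vanishes along the ramification divisor of $\Omega(T)\to\cF(T)$.
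\end{lemma}

\begin{proof}
No root of $N_k$ is orthogonal to $T$, so the restriction is non-zero.

Suppose that $g\in\tO^+(T)$ acts on $T$ as $\pm\sigma_y$. Both $g$ and $-g$ lie in $\tO(N_k)$, because $D(N_k)$ has exponent two. One of them is an involution $\iota$ whose anti-invariant lattice $P$ spans $\Q y$ or $\Q y+\Q v$. Every $p\in P^\vee$ is the projection of some $x\in N_k^\vee$, and $2p=x-\iota x\in N_k$. Thus $2P^\vee\subset P$.

An even negative definite lattice of rank at most two with this property is $\langle-2\rangle$ or $\langle-2\rangle^2$. So $P$ contains a root $r$ whose projection to $T\otimes\Q$ is a non-zero multiple of $y$. Then $H_y=H_r\cap\Omega(T)$, and $F_k$ vanishes there.
\end{proof}

\section{Kodaira dimension of the modular varieties}

In the first two subsections we assume $1\le k\le6$, and $T$ is $N_k$ or $v^\perp\subset N_k$ with $(v,v)=-4$. We write $n=\dim\Omega(T)$, $a=4+k$ and $F=F_k|_{\Omega(T)}$. By Lemmas \ref{lem:Fk} and \ref{lem:ram}, $F$ is a non-zero cusp form of weight $a$.

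\subsection{Low weight}

\begin{proposition}\label{prop:low}
If $a<n$, then $\cF(T)$ is of general type. If $a=n$, its Kodaira dimension is non-negative.
\end{proposition}

\begin{proof}
Put $\Gamma=\tO^+(T)$. It suffices to show that for even $m$ and $G\in M_{(n-a)m}(\Gamma)$, the form
\[\omega=F^mG\,dZ^m\]
is regular on a smooth projective model $Y$ of $\cF(T)$.

By \eqref{eq:level2}, every element of $\Gamma$ is congruent to the identity modulo $2$ on $N_k$. Let $\Gamma'\subset\Gamma$ consist of those congruent to the identity modulo $4$. This is a neat normal subgroup, and $\Gamma/\Gamma'$ is killed by $2$. Let $Y'$ be a smooth projective toroidal compactification of $\Omega(T)/\Gamma'$.

We first show that $\omega$ has order at least $m$ along every boundary divisor of $Y'$. Let the divisor be given by $u=t(e,\lambda)\in\Gamma'$. As $(u-\Id)^3=0$ and $u\equiv\Id\bmod4$, we have
\[t(e,\lambda/2)=\Id+\tfrac12(u-\Id)-\tfrac18(u-\Id)^2\equiv\Id\bmod2 .\]
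So $t(e,\lambda/2)\in\tO^+(N_k)$, and it fixes $F$ by Lemma \ref{lem:Fk}(2). Hence $(l,\lambda)$ is an even integer for every $l$ occurring in the expansion of $F$. It is positive because $F$ is a cusp form. By \eqref{eq:order}, $F$ has order at least $2$, and $\omega$ has order at least $2m-m=m$. In particular $\omega$ is regular on $Y'$.

Now let $E\subset Y$ be a prime divisor. Let $E'$ be a divisorial valuation of $\C(Y')$ above $E$, with ramification index $\nu$. The extension $\C(Y')/\C(Y)$ is Galois, and its group is a quotient of $\Gamma/\Gamma'$. Inertia groups are cyclic, so $\nu\le2$. We have
\[\ord_{E'}\omega=\nu\ord_E\omega+m(\nu-1).\]
If $\nu=1$, then $\ord_E\omega\ge0$ by regularity on $Y'$. If $\nu=2$, we need $\ord_{E'}\omega\ge m$, and there are three cases.
\begin{itemize}
\item If $E'$ is exceptional over $Y'$, its discrepancy is at least one, because $Y'$ is smooth. The inequality follows.
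\item If $E'$ is a boundary divisor of $Y'$, the inequality was proved above.
\item If $E'$ is a divisor of $\Omega(T)/\Gamma'$, its preimage lies in the ramification divisor of $\Omega(T)\to\cF(T)$. There $F$ vanishes, by Lemma \ref{lem:ram}.
\end{itemize}
Thus $\ord_E\omega\ge0$ for all $E$.
\end{proof}

\subsection{High weight}

\begin{proposition}\label{prop:high}
Assume $n\ge4$. If $a>n$, then $\cF(T)$ is uniruled. If $a=n$ and $T=N_k$, then all plurigenera of $\cF(T)$ are at most one.
\end{proposition}

\begin{proof}
Let $G$ be a non-zero modular form of weight $b$ vanishing to order at least $m$ along the hyperplanes of all roots of $T$. By Lemma \ref{lem:converse}, it suffices to show that $b\ge am$, and that $G$ is a multiple of $F^m$ when $b=am$ and $T=N_k$.

If $T=N_k$, then $G/F^m$ is a holomorphic modular form of weight $b-am$ by Lemma \ref{lem:Fk}(3). Both claims follow.

Let $T=v^\perp$. We work in the unimodular lattice $N_k(\frac12)$, in which roots have square $-1$ and $v$ has square $-2$. The hyperplane of a root $r$ meets $\Omega(T)$ only if $\langle r,v\rangle$ is negative definite, that is, $(r,v)\in\{0,\pm1\}$.

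If $(r,v)=0$, then $r$ is a root of $T$. The only roots in $\Q r+\Q v$ are $\pm r$, so $F$ has a simple zero along $H_r$. Otherwise, after changing the sign of $r$, we have $v=r+r'$ for a root $r'$ orthogonal to $r$. The corresponding zero of $F$ is $H_{r-r'}$. We call such hyperplanes \emph{extra}.

Distinct extra hyperplanes are disjoint. Indeed, if those given by $v=r+r'=s+s'$ meet, then $r,r',s,s'$ span a negative definite lattice. Vectors of square $-1$ in such a lattice are orthogonal or equal up to sign. This forces $\{r,r'\}=\{s,s'\}$.

Suppose that $b<am$. Then $G/F^m$ has negative weight, so it has a pole, of some order $\mu>0$, along a hyperplane $H_y$. All its poles lie on extra hyperplanes, and no other extra hyperplane meets $H_y$. Therefore
\[\bigl((Z,y)^\mu\,G/F^m\bigr)\big|_{H_y}\]
is a non-zero holomorphic modular form of weight $b-am-\mu<0$ on a domain of dimension $n-1\ge3$. This is impossible.
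\end{proof}

\subsection{The lattices of ten-nodal quartics}

The even unimodular lattice $\mathrm{II}_{2,10}$ carries a modular form of weight $4$ for $O^+(\mathrm{II}_{2,10})$, with trivial character and with constant term $1$ at every primitive isotropic vector \cite{Bor95}. It is the additive lift of the theta function of $E_8$.

We view $D(N)$ as a split quadratic space of dimension $10$ over $\mathbb F_2$. A maximal isotropic subspace $A\subset D(N)$ defines an overlattice $N_A\cong\mathrm{II}_{2,10}$ of $N$. This overlattice is preserved by $\tO^+(N)$, so we obtain a form $E_A\in M_4(\tO^+(N))$. The span of these forms is the linear system considered in \cite{Kon02}.

Let $J\subset N\otimes\Q$ be an isotropic line or plane. The restriction of $E_A$ to the cusp $J$ depends only on the lattice $J\cap N_A$. If $J$ is a plane, the restriction is the unique weight $4$ form for $\mathrm{SL}(J\cap N_A)$ with constant term $1$. If $J$ is spanned by a primitive $e\in N$, homogeneity shows that the constant term of $E_A$ at $e$ is
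\begin{equation}\label{eq:const}
16\ \text{ if } e/2\in N_A,\qquad 1\ \text{ otherwise.}
\end{equation}

\begin{proposition}\label{prop:sym}
The varieties $\cF(\Ts)$ and $\cF(\Tn)$ are of general type.
\end{proposition}

\begin{proof}
The inclusion $\tO^+(\Tn)\subset\tO^+(\Ts)$ gives a finite surjective morphism $\cF(\Tn)\to\cF(\Ts)$. So it suffices to treat $T=\Ts=v^\perp$, where $v=w_1-w_2$. Put $\Gamma=\pm\tO^+(T)$, which has the same quotient as $\tO^+(T)$.

The class $v_*=v/2\in D(N)$ is not isotropic. Let $\Sigma$ be the set of non-zero isotropic vectors in $v_*^\perp$. Adding $v_*$ exchanges the isotropic and non-isotropic vectors of $v_*^\perp$, so $|\Sigma|=255$.

Every $\alpha\in\Sigma$ is the class of $e/2$ for a primitive isotropic $e\in T$. To see this, recall that every non-zero class of $E_8/2E_8$ contains a vector of square $2$ or $4$. Hence there is $x\in E_8(-2)$ with either $\alpha=x/2$ and $(x,x)=-8$, or $\alpha=(w_1+w_2+x)/2$ and $(x,x)=-4$. We take $e=2u_1+2u_2+x$ or $e=w_1+w_2+x$ respectively, where $u_1,u_2$ is the standard basis of $U$.

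Let $\mathcal B$ be the set of four-dimensional isotropic subspaces $B\subset D(N)$ not contained in $v_*^\perp$. It is non-empty, since it includes those containing $w_1/2$. Put $p=|\mathcal B|$. Each $B\in\mathcal B$ lies in exactly two maximal isotropic subspaces $A$ and $A'$. We define
\[G_B=(E_A-E_{A'})|_{\Omega(T)}\in M_4(\Gamma),\qquad \Sigma_B=\Sigma\cap\bigl((A\cup A')\setminus B\bigr).\]
Exactly half of each of the cosets $A\setminus B$ and $A'\setminus B$ lies in $v_*^\perp$, so $|\Sigma_B|=16$. By \eqref{eq:const} and the previous paragraph, $G_B$ has constant term $\pm15$ at some cusp of $\Omega(T)$. In particular $G_B\ne0$.

By Witt's theorem, the stabilizer of $v_*$ in $O(D(N))$ acts transitively on $\Sigma$. It preserves $\mathcal B$. Hence every $\alpha\in\Sigma$ lies in $\Sigma_B$ for exactly $\frac{16}{255}p$ subspaces $B$.

Let $J\subset T\otimes\Q$ be an isotropic line or plane. The subgroup $(J\cap N^\vee)/(J\cap N)$ of $D(N)$ has at most three non-zero elements, and they lie in $\Sigma$. If none of them lies in $\Sigma_B$, then $J\cap N_A=J\cap N_{A'}$, and $G_B$ vanishes on the cusp $J$. Thus at each cusp at least
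\[p-3\cdot\tfrac{16}{255}p=\tfrac{207}{255}p\]
of the forms $G_B$ vanish. Since they have trivial character, each of these has order at least one along the boundary divisors over that cusp.

Now consider
\[\Psi=\Phi^{414p}|_{\Omega(T)}\cdot\prod_{B\in\mathcal B}G_B^{510}.\]
It is non-zero, has trivial character, and vanishes to order at least $414p$ along every boundary divisor. By Lemma \ref{lem:ram} it vanishes to order at least $414p$ along the ramification divisor. Its weight is
\[4\cdot414p+4\cdot510p=9\cdot414p-30p.\]
By Theorem \ref{thm:GHS}, multiplication by $\Psi^\ell$ embeds $M_{30p\ell}(\Gamma)$ into the space of $414p\ell$-canonical forms on a smooth projective model. For sufficiently divisible $\ell$ the dimension of this space grows like $\ell^9$. So $\cF(T)$ is of general type.
\end{proof}

\section{Nodal sextics and nodal quartics}

We begin with the components on which the nodes do not determine the hypersurface.

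\begin{lemma}\label{lem:pencil}
Let $V$ be an irreducible component of $\mathcal S_\delta$ or $\mathcal Q_\delta$. Suppose that for a general point of $V$ there is a second hypersurface of the same degree which is singular at all the nodes. Then $V$ is uniruled.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the projective space of hypersurfaces singular at the nodes. Its general member has these nodes and no other singularity. So there is a rational map $\Lambda\dashrightarrow V$ whose image contains the given point, and it suffices to show that this map is not constant. If it were, the group $H$ of projectivities fixing every node would satisfy $\dim H\ge\dim\Lambda\ge1$.

For sextics, $\dim\Lambda\ge27-3\delta$, which exceeds $\dim\PGL_3$ if $\delta\le6$. A line contains at most five nodes. The fixed locus of a non-trivial projectivity lies in the union of a line and a point. So $H$ is trivial if $\delta\ge7$.

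For quartics, $\dim\Lambda\ge34-4\delta$. A line contains at most three nodes, and we claim that a plane contains at most six. Write the equation as $f_4+x_0f_3+\cdots$, where the plane is $x_0=0$. The nodes in the plane are the singular points of $f_4$ lying on $f_3$. A reduced plane quartic has at most six singular points. Otherwise $f_4=g^2g'$ with $g'$ reduced, and $g$ is prime to $f_3$ because the singularities are isolated. Then there are at most $3+1$ nodes in the plane if $\deg g=1$, and at most $6$ if $\deg g=2$.

It follows that $\dim H\le15$ for $\delta\le4$, that $\dim H\le6$ for $\delta=5,6$, and that $\dim H\le3$ for $\delta=7$. In each case $\dim H<\dim\Lambda$. The fixed locus of a non-trivial projectivity lies in a plane and a point, or in two lines. So $H$ is trivial if $\delta\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sextics}]
Suppose first that $C$ has a component of positive geometric genus. The ramification curve above it on the K3 surface $X$ has non-negative square, so it moves in a pencil. Pushing this pencil forward to the blow-up of $\PP^2$ at the nodes shows that the strict transform of $C$ moves. Hence $V$ is uniruled by Lemma \ref{lem:pencil}.

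Otherwise $C$ has $k\le6$ components, all rational. By Propositions \ref{prop:period} and \ref{prop:latS}, $V$ is birational to $\cF(N_k)$. Here $n=10-k\ge4$ and $a=4+k$. We have $a<n$ for $k\le2$, $a=n$ for $k=3$, and $a>n$ for $k\ge4$. The theorem follows from Propositions \ref{prop:low} and \ref{prop:high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartics}]
If the nodes of a general surface in $V$ lie on a quadric, then the double quadric is singular at all of them. So $V$ is uniruled by Lemma \ref{lem:pencil}.

Assume that they lie on no quadric, and write $\delta=10+k$. Then $V$ is birational to $\cF(T)$ with $T$ as in Proposition \ref{prop:latQ}. If $k=0$, it is of general type by Proposition \ref{prop:sym}. For $k\ge1$ we have $n=9-k$ and $a=4+k$. So $V$ is of general type for $k=1,2$ by Proposition \ref{prop:low}, and uniruled for $k=3,4,5$ by Proposition \ref{prop:high}.

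It remains to treat $\delta=16$. Such a quartic is the Kummer surface of a genus two curve, and its nodes are the images of the two-torsion points of the Jacobian \cite{Hud05}. An ordering of the six branch points of the curve labels these points. Every component of $\mathcal Q_{16}$ is therefore dominated by the space of six ordered points of $\PP^1$, and is unirational.
\end{proof}

\begin{remark}\label{rem:exist}
The nodes of a Kummer quartic lie on no quadric, since such a quadric would contain the sixteen conics through six nodes. Choose ten of them lying on no quadric. By the local Torelli theorem, the other six can be kept or smoothed independently. So for every $10\le\delta\le16$ there are $\delta$-nodal quartics whose nodes lie on no quadric.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:nodes}]
Rational sextics and symmetroids both depend on nine moduli. Thus $W$ comes from a component $V$ of $\mathcal S_{10}$ or $\mathcal Q_{10}$, which is of general type by Theorems \ref{thm:sextics} and \ref{thm:quartics}. By Lemma \ref{lem:pencil}, a general member of $V$ is determined by its nodes. Hence $V$ is birational to the quotient of $W$.
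\end{proof}

\section{Rational plane curves of large degree}

We use the following theorem of Koll\'ar--Zhuang \cite{KZ24}: if $(\Z/p)^r$ acts faithfully by birational maps on a rationally connected complex variety of dimension $n$, then $r\le\frac{p}{p-1}n$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Put $\delta=\binom{d-1}2$. The monodromy group of the nodes of rational plane curves of degree $d$ is the full symmetric group $\mathfrak S_\delta$, see \cite{Har86}. So $\mathcal R_d$ is irreducible of dimension $3d-9$, and $\mathfrak S_\delta$ acts on it by reordering the nodes.

This action is faithful. Its kernel is a normal subgroup of $\mathfrak S_\delta$ which is induced by automorphisms of a general curve. It is therefore a quotient of a finite subgroup of $\PGL_2$, and it cannot contain the alternating group.

Disjoint transpositions generate a subgroup $(\Z/2)^{\lfloor\delta/2\rfloor}$. If $\mathcal R_d$ were rationally connected, we would have
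\[\left\lfloor\frac{(d-1)(d-2)}4\right\rfloor\le2(3d-9).\]
This fails for every $d\ge25$.
\end{proof}

\end{document}
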